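# Replica Field Theory for a Generalized Franz–Parisi Potential beyond the Gaussian Cage: Closure and Self-Consistent Equation to First Order in 1/d

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static theories locate the dynamical glass transition through a self-consistent equation for the non-ergodicity parameter. This equation has so far been controlled only in infinite spatial dimension $d$. We first prove that a recent closure, derived from a generalized Franz–Parisi potential, has no glassy solution. We then calculate the potential beyond the leading order in $1/d$ without assuming a cage shape. It equals the Gaussian-cage potential plus a ring sum over fluctuations of that shape. The ring formula is proved for integer replica number and continued by the usual replica prescription. Its stationary conditions give a closure and a self-consistent equation that contain all terms of relative order $1/d$. For hard spheres, the transition occurs at the scaled packing fraction $4.807\,(1+0.103/d)$, whereas the Gaussian cage gives a correction of the opposite sign. We also obtain the $1/d$ correction to the cage size of the random Lorentz gas.

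## I. Introduction

A particle in a dense liquid spends long times in a cage formed by its neighbors. In mean-field theory, the cage becomes permanent at the dynamical transition, where density correlations acquire a nonzero long-time limit $f(k)$, the non-ergodicity parameter [1]. Replica theory describes the same event as the appearance of a secondary minimum of the Franz–Parisi (FP) potential [2,3].

One family of static theories works with the inter-replica correlation function. It began with the replicated hypernetted-chain approximation [4]. Jacquin and Zamponi calculated the first correction in powers of $f(k)$, which involves the triplet direct correlation function (DCF), and showed that higher powers also matter at the transition [5]. Frusawa generalized the FP potential by prescribing the correlation function itself, and derived a new closure and an associated equation for $f(k)$ [6]. These expansions have no small parameter, because $f(k)$ jumps to a value of order one.

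A second family treats the replicas of a particle as a molecule [7]. As $d\to\infty$, a Gaussian molecule gives the exact free energy [8], and the predicted transition agrees with the solution of the dynamics [9]. The Gaussian ansatz has therefore been carried over to finite $d$ [10], including for the Mari–Kurchan (MK) model of randomly shifted spheres [11,12]. However, Biroli et al. measured the $1/d$ correction to the cage size in the random Lorentz gas (RLG) and found that existing theories, the Gaussian ansatz among them, do not account for it [13]. Later work calculated the leading variance of the cage size in the RLG [14]. Ikeda and Zamponi recently allowed the molecules to dissociate, keeping Gaussian cages and the leading order in $d$ [15]. To our knowledge, the complete $1/d$ correction has not been obtained for the potential, the cage size or the transition density.

In this paper, we calculate these corrections. Following the idea of Ref. [6], we constrain the shape of the inter-replica correlation as well as its width. We use $1/d$ as the expansion parameter and keep all orders in $f(k)$.

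Section II defines the potential and lists the assumptions. Section III states four results: the absence of a glassy solution to the closure of Ref. [6] (*Result 1*), the potential (*Result 2*), the closure (*Result 3*), and the self-consistent equation (*Result 4*). Section IV derives *Result 2*, and Section V concludes. The appendices contain the remaining derivations and checks against exact results.

## II. Generalized Franz–Parisi (FP) Potential

### A. The Original FP Potential

We consider particles of unit diameter at density $\rho$, with

$$
e^{-\beta v(r)}=b(d\ln r),\qquad \hat\varphi=\rho V_d/d .
\tag{1}
$$

Here $V_d$ is the volume of the ball of unit radius, so that $\hat\varphi=2^d\varphi/d$ for a packing fraction $\varphi$. The function $b\ge0$ is bounded, independent of $d$, and equal to one for large arguments. For hard spheres it is the step function.

A molecule consists of $m$ replicas at positions $\mathbf u_1,\dots,\mathbf u_m$. Let $p$ be the probability density of their positions relative to $\mathbf u_1$. The replicated free entropy per molecule is [7,8,13]

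$$
s_m[p]=1-\ln\rho-\int p\ln p-\frac{d\hat\varphi}{\nu}\langle F_d\rangle ,
\qquad
F_d=\frac1{V_d}\int d\mathbf R\Big\{1-\prod_{a=1}^m e^{-\beta v(|\mathbf R+\mathbf w_a|)}\Big\}.
\tag{2}
$$

The parameter $\nu$ distinguishes two systems.

- For a liquid, $\nu=2$ and $\mathbf w_a=\mathbf u_a-\mathbf u'_a$, where the two molecules are drawn independently from $p$.
- For the RLG, a tracer among fixed Poisson obstacles, $\nu=1$ and $\mathbf w_a=\mathbf u_a$.

Define $D_{ab}=d\,|\mathbf u_a-\mathbf u_b|^2$. In the replica-symmetric (RS) form of the FP construction [3], one optimizes $s_m$ at fixed cage size $\Delta=\langle D_{ab}\rangle$ and sets

$$
W=s_1-\partial_m s_m\big|_{m=1}.
\tag{3}
$$

At its secondary minimum, $W$ is the configurational entropy.

### B. Generalization

Let $\tilde g=1+\tilde h$ be the inter-replica radial distribution function. Inside the cage, $\rho\tilde g(\mathbf r)$ is the probability density of $\mathbf u_1-\mathbf u_2$. We prescribe both its width and its shape:

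$$
\Delta=\langle D_{ab}\rangle,\qquad \chi=d\,\frac{\langle D_{ab}^2\rangle-\Delta^2}{\Delta^2}.
\tag{4}
$$

Equation (3) with these two constraints defines the generalized FP potential $W(\Delta,\chi)$. A Gaussian cage has $\chi=2$, and the usual non-Gaussian parameter is $\alpha_2=(\chi-2)/(d+2)$.

*Results 2–4* rest on the same three assumptions as the $d=\infty$ theory.

1. Equation (2) describes the system. It has no higher virial terms for the MK model and the RLG. For an ordinary liquid, the omitted diagrams are exponentially small in $d$ at fixed $\hat\varphi$ [8,16], so they contribute to no power of $1/d$.
2. We follow the caged branch, on which $p$ is isotropic and $D_{ab}$ is concentrated near its mean. Hopping and dissociation are excluded.
3. The RS expansion for integer $m$ may be continued to $m=1$ and differentiated term by term.

*Result 1* and the theorem in Section IV A are proved as stated and do not use assumption 3.

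## III. Main Results

### A. *Result 1*: The Previous Closure Has No Glassy Solution

The closure of Ref. [6] and the Ornstein–Zernike equation at $m=1$ read

$$
\tilde g=e^{\tilde h-\tilde c+B},\quad B=\tilde g-e^{\tilde h};
\qquad
\tilde h(k)=\frac{S(k)f(k)}{\rho},\quad
\tilde c(k)=\frac{1}{\rho S(k)}\frac{f(k)}{1-f(k)},
\tag{5}
$$

where $\tilde c$ is the inter-replica DCF and $S(k)>0$ is the structure factor.

*In any dimension and for any $S(k)$, the only solution of Eq. (5) with $f(k)<1$ and square-integrable $\tilde h$ and $\tilde c$ is $\tilde h=0$.*

Appendix A gives the proof. The equation for $f(k)$ in Ref. [6] is a truncation of Eq. (5), so any nonzero root with $f<1$ is created by the truncation.

### B. *Result 2*: The Generalized FP Potential

Set $t=\nu\Delta/2$. Let $q(\mathbf r)$ be the convolution of $e^{-\beta v}$ with a Gaussian of variance $t/d^2$ per component. The Gaussian ansatz gives the known potential [7,12,13]

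$$
W_G(\Delta)=s_1-\frac d2\ln\frac{\pi e^2\Delta}{d^2}+\frac{d\hat\varphi}{\nu}\,\mathcal E_d(t),
\qquad
\mathcal E_d=-\frac1{V_d}\int d\mathbf r\,q\ln q .
\tag{6}
$$

In the variable $y=d\ln r$, we have $q=q_0+q_1/d+\cdots$, where

$$
q_0(y)=\int\frac{dz}{\sqrt{2\pi}}\,e^{-z^2/2}\,b\big(y+t/2+\sqrt t\,z\big).
\tag{7}
$$

Correspondingly, $\mathcal E_d=\mathcal E_0+\mathcal E_1/d+\cdots$, with $\mathcal E_1$ given in Appendix C.

Put $\ell=\ln q_0$, with primes denoting $y$-derivatives, and define

$$
[X]_m=\frac{\hat\varphi\Delta^2}{4}\int dy\,e^y q_0^{\,m}\,X .
\tag{8}
$$

The non-Gaussian contribution depends on three one-dimensional integrals:

$$
\mu_R=[\ell''^2]_1,\qquad
\mu_A=\tfrac12[\ell''^2-\ell'^2\ell'']_1,\qquad
\kappa=[\ell''^2+2\ell'^2\ell''+\tfrac12\ell'^4]_1 .
\tag{9}
$$

For $\mu_R,\mu_A<1$, the second result is

$$
W(\Delta,\chi)=W_G(\Delta)-\Xi(\Delta,\chi)+O(1/d),
\tag{10}
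$$

$$
\Xi=\operatorname*{ext}_{\epsilon}\Big\{\frac{\kappa+\epsilon}{2(1-\mu_R-\epsilon)}+\frac14\ln(1-\mu_R-\epsilon)-\frac12\ln\Big(1-\mu_A-\frac\epsilon2\Big)-\frac{\epsilon\chi}4\Big\}-\frac\kappa2+\frac{\mu_R}4-\frac{\mu_A}2 .
\tag{11}
$$

The extremum is taken on the branch that passes through $\epsilon=0$. Since $\Xi$ is of the same order as the $\mathcal E_1$ term in $W_G$, the Gaussian ansatz misses part of the first correction.

### C. *Result 3*: Closure Obtained from the Generalized FP Potential

The condition $\partial W/\partial\chi=0$ gives $\epsilon=0$. The extremum condition in Eq. (11) then fixes the shape of the cage in terms of its size:

$$
\chi_*=\frac{1}{1-\mu_R}+\frac{1}{1-\mu_A}+\frac{2\kappa}{(1-\mu_R)^2}.
\tag{12}
$$

Let $\gamma_\Delta$ be the Gaussian density with $\langle r^2\rangle=\Delta/d$, and let $\eta=\sqrt d\,(dr^2/\Delta-1)$. In the shell $\eta=O(1)$, which carries the weight of the cage, the limiting correlation function is

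$$
\rho\tilde g_*(\mathbf r)\simeq\gamma_\Delta(\mathbf r)\,\sqrt{\frac2{\chi_*}}\,
\exp\Big\{\frac{\eta^2}{4}-\frac{\eta^2}{2\chi_*}\Big\}.
\tag{13}
$$

Equations (12) and (13) form the closure. At $\chi=\chi_*$, Eq. (11) becomes

$$
\Xi_*(\Delta)=\frac{\kappa\,\mu_R}{2(1-\mu_R)}+L(\mu_A)-\frac12L(\mu_R),
\qquad L(\mu)=-\frac12\{\ln(1-\mu)+\mu\}.
\tag{14}
$$

Appendix C shows that, for every potential of the form (1), the glassy minimum satisfies

$$
\mu_R\le1/\nu,\qquad \mu_A\le1/\nu
\tag{15}
$$

at leading order, with $\mu_R=1/\nu$ at the transition. The two systems therefore behave differently.

- **RLG.** Here $\mu_R\to1$, so $\chi_*$ diverges as $(\hat\varphi-\hat\varphi_d)^{-1}$. This recovers the behavior found in Ref. [14]. The expansion applies at any fixed $\hat\varphi>\hat\varphi_d$.
- **Liquid.** Here $\mu_R,\mu_A\le1/2$, so the correction to the potential stays regular at the transition. For hard spheres, the plateau value of $d\alpha_2$ reaches only $2.81$. It does not inherit the RLG divergence, contrary to the expectation in Ref. [14].

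In a liquid, the instability requires a cage and its neighbors to swell together. A fluctuation of one cage supplies only half of that feedback.

### D. *Result 4*: Self-Consistent Equation for the Non-Ergodicity Parameter

Let a dot denote $2\Delta\,\partial/\partial\Delta$ at fixed $\hat\varphi$. On the scale $k\propto d$, the non-ergodicity parameter is (Appendix C)

$$
f(k)=e^{-x}\Big\{1+\frac{\chi_*-2}{2d}\,x^2+O(d^{-2})\Big\},\qquad x=\frac{k^2\Delta}{2d^2}.
\tag{16}
$$

The condition $\partial W/\partial\Delta=0$ determines $\Delta$:

$$
\frac{\hat\varphi}{\nu}\Big(\dot{\mathcal E}_0+\frac{\dot{\mathcal E}_1}{d}\Big)=1+\frac{\dot\Xi_*}{d}+O(d^{-2}).
\tag{17}
$$

Dropping $\dot\Xi_*$ gives the Gaussian theory. Dropping $\dot{\mathcal E}_1$ as well gives the $d=\infty$ theory, whose solution we call $\Delta_\infty$. Linearizing around it yields

$$
\frac{\Delta}{\Delta_\infty}=1+\frac1d\,\frac{\dot\Xi_*-\dot{\mathcal E}_1/\dot{\mathcal E}_0}{1-\nu\mu_R}+O(d^{-2}).
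\tag{18}
$$

The dynamical transition of the liquid is the turning point of Eq. (17), which lies at $\ddot{\mathcal E}_0=0$ when $d=\infty$. Linearizing Eq. (17) and its derivative at that point gives the shifts

$$
\frac{\delta\hat\varphi_d}{\hat\varphi_d}=\frac1d\Big(\dot\Xi_*-\frac{\dot{\mathcal E}_1}{\dot{\mathcal E}_0}\Big),
\qquad
\frac{\delta\Delta_d}{\Delta_d}=\frac2d\,\frac{\dot{\mathcal E}_0\ddot\Xi_*-\ddot{\mathcal E}_1}{\dddot{\mathcal E}_0}.
\tag{19}
$$

For hard spheres, with or without MK shifts, Appendix D gives

$$
\hat\varphi_d=4.807\Big(1+\frac{0.103}{d}+\cdots\Big),\qquad
\Delta_d=1.153\Big(1-\frac{1.40}{d}+\cdots\Big).
\tag{20}
$$

The table compares the coefficients of the relative $1/d$ corrections for hard spheres.

| Quantity | Gaussian cage | Present result |
|---|---|---|
| $\hat\varphi_d$, liquid | $-0.092$ | $+0.103$ |
| $\Delta_d$, liquid | $-0.57$ | $-1.40$ |
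| $\Delta$ as $\hat\varphi\to\infty$, liquid | $0$ | $+0.147$ |
| $\Delta$ as $\hat\varphi\to\infty$, RLG | $0$ | $+1.126$ |

Shape fluctuations reverse the sign of the correction to the transition density. At high density, they supply the entire $1/d$ correction to the cage size.

## IV. Derivation Process of *Result 2*

### A. Integer Replica Number: The Ring Formula

The integral $F_d$ depends only on the scaled squared distances between the $\mathbf w_a$. Let $F$ be its limit as $d\to\infty$ (Appendix B). For a given distance matrix $\bar D$, define three matrices indexed by pairs $a<b$ and $c<e$:

$$
C_{ab,ce}=\tfrac12(\bar D_{ae}+\bar D_{bc}-\bar D_{ac}-\bar D_{be})^2,\qquad
U_{ab,ce}=-\hat\varphi\,\frac{\partial^2F}{\partial D_{ab}\,\partial D_{ce}}(\nu\bar D),\qquad M=CU .
\tag{21}
$$

Let $p_G$ be the centered isotropic Gaussian with $\langle D\rangle=\bar D$. By Wick's theorem, $C$ is the covariance of $\xi=\sqrt d\,(D-\bar D)$ under $p_G$.

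**Theorem.** *Let $m\ge2$ be an integer, and let $\bar D$ be the matrix of squared distances of a nondegenerate simplex. Suppose that all eigenvalues of $M$ are below one. Consider the isotropic densities $p$ that satisfy $\langle D\rangle=\bar D$ and are supported in $|D-\bar D|\le d^{-2/5}$. Then*

$$
\sup_p s_m[p]=s_m[p_G]-\frac12\operatorname{Tr}\{\ln(1-M)+M\}+O(1/d).
\tag{22}
$$

*For densities that attain the supremum up to $o(1)$, the law of $\xi$ tends to the centered Gaussian with covariance $\Sigma=(C^{-1}-U)^{-1}$.*

The window is much wider than the typical fluctuation $d^{-1/2}$ and serves to select the caged branch. The correction is the ring sum $\sum_{n\ge2}\operatorname{Tr}M^n/2n$. No replica symmetry is assumed, so the theorem also covers a distinguished reference replica.

*Proof.* Let $P$ and $P_G$ be the densities of $\xi$ under $p$ and $p_G$, and let $\mathcal N_A$ be the centered Gaussian density with covariance $A$. In the window $|\xi|\le d^{1/10}$, write $R$ for any function of the form

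$$
R(\xi)=d^{-1/2}R_3(\xi)+O\big((1+|\xi|^4)/d\big),
\tag{23}
$$

where $R_3$ is an odd polynomial of degree at most three with bounded coefficients. Such a function is uniformly $o(1)$ in the window.

*Entropy.* The function $\ln p_G$ is affine in $D$, so it has the same average under $p$ and $p_G$. Both densities are isotropic, so $p/p_G=P/P_G$. Therefore,

$$
-\int p\ln p=-\int p_G\ln p_G-\Big\langle\ln\frac P{P_G}\Big\rangle .
\tag{24}
$$

Under $p_G$, the Gram matrix $G_{ab}=(D_{1a}+D_{1b}-D_{ab})/2$, with $a,b\ge2$, has a Wishart density proportional to

$$
(\det G)^{(d-m)/2}\exp\{-\tfrac d2\operatorname{Tr}\bar G^{-1}G\}.
$$

Its mass outside the window is $O(e^{-cd^{1/5}})$. Taylor expansion inside the window gives $\ln P_G=\ln\mathcal N_C+R$. The normalization contributes only $O(1/d)$, because the odd terms integrate to zero.

*Interaction.* For $\nu=2$, average $F_d$ over the relative orientation of the two molecules. Appendix B shows that, up to an exponentially small term, the result is a smooth function $K_d(D,D')$. This function and its first four derivatives agree with those of $F(D+D')$ up to $O(1/d)$.

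Expand $K_d$ around $(\bar D,\bar D)$. The variables $\xi$ and $\xi'$ are independent and have zero mean. The linear terms and all mixed terms of degree at most three therefore vanish on average, and the quartic remainder is bounded by a multiple of $\langle|\xi|^4\rangle$. The two molecules contribute equally, so

$$
-\frac{d\hat\varphi}{\nu}\langle F_d\rangle=\text{const}+\frac12\langle\xi^{\mathsf T}U\xi\rangle+\langle R\rangle .
\tag{25}
$$

For $\nu=1$, Eq. (25) follows from expanding $F_d$ directly. For $p_G$, the region outside the window is negligible because $F_d$ is bounded, and the third moments of $\xi$ are $O(d^{-1/2})$. The corresponding value is thus $\text{const}+\frac12\operatorname{Tr}M+O(1/d)$, with the same constant.

*Optimization.* Since $\mathcal N_C\,e^{\xi^{\mathsf T}U\xi/2}=\det(1-M)^{-1/2}\mathcal N_\Sigma$, the two contributions combine to give

$$
s_m[p]-s_m[p_G]=\operatorname{Tr}L(M)-\Big\langle\ln\frac{P}{\mathcal N_\Sigma}\Big\rangle+\langle R\rangle .
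\tag{26}
$$

For the lower bound, take $P$ to be $\mathcal N_\Sigma$ conditioned on the window. This density is even, so it satisfies the constraint and makes the last two terms $O(1/d)$.

For the upper bound, Jensen's inequality bounds those terms by $\ln\int_{\rm window}\mathcal N_\Sigma\,e^{R}$. Using $e^R\le1+R+R^2$ and the oddness of $R_3$, this is at most $O(1/d)$.

Finally, Eq. (26) shows that near-maximizers have relative entropy $o(1)$ with respect to $\mathcal N_\Sigma$, which proves the convergence. ∎

### B. Replica-Symmetric Eigenvalues

Now let $\bar D_{ab}=\Delta$ for all $a\ne b$. An RS matrix on pairs has three entries $A_2,A_1,A_0$, labeled by the number of shared indices. Its replicon, anomalous and longitudinal eigenvalues are [17]

$$
A_2-2A_1+A_0,\qquad
A_2+(m-4)A_1-(m-3)A_0,\qquad
A_2+2(m-2)A_1+\tfrac{(m-2)(m-3)}2A_0 .
\tag{27}
$$

Their multiplicities are $m(m-3)/2$, $m-1$ and $1$. The eigenspaces are the same for all RS matrices.

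The entries of $C$ are $(2,\tfrac12,0)\Delta^2$, so its eigenvalues are $(1,m/2,m)\Delta^2$. The entries of $U$ follow from Eq. (B3), as in the stability analysis of Ref. [18]:

$$
U_2=[(\ell''+\ell'^2)^2]_m,\qquad U_1=[(\ell''+\ell'^2)\ell'^2]_m,\qquad U_0=[\ell'^4]_m .
\tag{28}
$$

Multiplying the eigenvalues of $C$ and $U$ gives those of $M$:

$$
\begin{aligned}
\mu_R(m)&=[\ell''^2]_m,\\
\mu_A(m)&=\tfrac m2\,[\ell''^2+(m-2)\ell'^2\ell'']_m,\\
\mu_L(m)&=m\,[\ell''^2+2(m-1)\ell'^2\ell''+\tfrac{m(m-1)}2\ell'^4]_m .
\end{aligned}
\tag{29}
$$

### C. The Shape Constraint and the Limit $m\to1$

We impose $\chi$ by adding the Lagrange term $\frac\epsilon2\sum_{a<b}(\langle\xi_{ab}^2\rangle/\Delta^2-\chi)$. This replaces $U$ by $U+\epsilon/\Delta^2$ in the Gaussian integral and leaves the subtracted term $\operatorname{Tr}M$ unchanged. Up to $O(1/d)$,

$$
\begin{aligned}
s_m-s_m[p_G]=\operatorname*{ext}_\epsilon\Big\{&-\frac12\ln(1-\mu_L-m\epsilon)-\frac{m-1}2\ln\Big(1-\mu_A-\frac{m\epsilon}2\Big)\\
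&-\frac{m(m-3)}4\ln(1-\mu_R-\epsilon)-\frac{m(m-1)}4\epsilon\chi\Big\}-\frac12\operatorname{Tr}M .
\end{aligned}
\tag{30}
$$

At $m=1$, the longitudinal and replicon eigenvalues coincide, as is known in general [19], and Eq. (30) vanishes. Equation (29) gives

$$
\partial_m(\mu_L-\mu_R)\big|_{m=1}=\kappa,\qquad
\partial_m\operatorname{Tr}M\big|_{m=1}=\kappa+\mu_A-\tfrac12\mu_R .
\tag{31}
$$

The $m$-derivative of Eq. (30) at $m=1$ is therefore Eq. (11).

The Gaussian molecule has entropy $\frac d2\{(m-1)\ln(\pi e\Delta/d^2)+\ln m\}$ and interaction $\langle F_d\rangle=V_d^{-1}\int d\mathbf r\,(1-q^m)$. These give Eq. (6) and complete *Result 2*.

By the theorem, $\eta=\xi_{12}/\Delta$ is asymptotically normal. Its variance is $\chi_*$ for the optimal cage and $2$ for the Gaussian cage. The ratio of these two normal densities is the factor in Eq. (13).

## V. Concluding Remarks

We have replaced a closure that has no glassy solution by one with a controlled error at the dynamical transition. The calculation involves no truncation in $f(k)$ and no ansatz for the cage. It takes the infinite-dimensional theory one order further, and the new terms require only one-dimensional integrals.

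The continuation to $m=1$ is an assumption, as it is at leading order. Appendix E tests the eigenvalues against exact integrals at $m=2$ and $m=3$. It also shows that the same continuation reproduces a rigorous result for another model [20].

Our calculation concerns uniform systems and the perturbative series in $1/d$. In an ordinary three-dimensional liquid, structural terms such as the triplet DCF are numerically important, although they vanish faster than any power of $1/d$. Hopping and the dissociation studied in Ref. [15] also lie outside the series. The finite value of $d\alpha_2$ refers to the plateau on the glass side, and does not constrain the peak of $\alpha_2(t)$ in the liquid.

The MK model and the RLG have no structural terms, so they offer the cleanest tests of Eqs. (12), (18) and (20). We have not compared these predictions with simulation data.

**Abbreviations.** DCF, direct correlation function; FP, Franz–Parisi; MK, Mari–Kurchan; RLG, random Lorentz gas; RS, replica-symmetric.

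## Appendix A: Proof of *Result 1*

The closure in Eq. (5) is equivalent to $\tilde c(\mathbf r)=\psi(\tilde h(\mathbf r))$, where

$$
\psi(h)=1+2h-e^h-\ln(1+h),\qquad h>-1 .
$$

We have $\psi(0)=0$. Using $e^h\ge1+h$, we also have

$$
\psi'(h)=2-e^h-\frac1{1+h}\le-\frac{h^2}{1+h}\le0 .
$$

Hence $\tilde h\tilde c\le0$ at every point. On the other hand, Parseval's identity gives

$$
\int d\mathbf r\,\tilde h\,\tilde c=\frac1{\rho^2}\int\frac{d\mathbf k}{(2\pi)^d}\,\frac{f(k)^2}{1-f(k)}\ge0 .
$$

Both integrals must vanish, so $f=0$ almost everywhere. ∎

## Appendix B: The Interaction at Large $d$

The integrand of $F_d$ is bounded and is supported on $m$ balls of volume $O(V_d)$. Thus $F_d$ is bounded uniformly in $d$.

For a nondegenerate simplex, choose the origin outside its affine hull, so that $Q_{ab}=d\,\mathbf w_a\cdot\mathbf w_b$ is positive definite. Write $\mathbf R=e^{y/d}\boldsymbol\omega$, with $\boldsymbol\omega$ uniform on the unit sphere. The radial measure is then $V_d\,e^y dy$. The variables $z_a=d\,\boldsymbol\omega\cdot\mathbf w_a$ have a density proportional to $(1-z^{\mathsf T}Q^{-1}z/d)_+^{(d-m-2)/2}$, and

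$$
y_a\equiv d\ln|\mathbf R+\mathbf w_a|=y+\frac d2\ln\Big(1+\frac{2e^{-y/d}z_a+e^{-2y/d}Q_{aa}}d\Big).
\tag{B1}
$$

Take the $y_a$ as integration variables. All dependence on $Q$ then lies in their density, so $b$ need not be smooth. This density and its $Q$-derivatives tend to their Gaussian limits with corrections of order $1/d$.

The $y$-integral converges uniformly. At negative $y$ it is controlled by $e^y$. At large positive $y$, a nonzero integrand requires some $z_a\lesssim-y$, which has a Gaussian tail. Therefore $F_d=F+O(1/d)$, locally uniformly and with any fixed number of derivatives, where

$$
F=\int dy\,e^y\Big\langle1-\prod_a b(y+z_a+Q_{aa}/2)\Big\rangle_{z\sim\mathcal N_Q}.
\tag{B2}
$$

This limit is the one found in Ref. [8].

Under a Gaussian average, $\partial/\partial Q_{ab}$ acts as $\partial_{z_a}\partial_{z_b}$ for $a<b$. The scaled squared distances are $Q_{aa}+Q_{bb}-2Q_{ab}$, so

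$$
\frac{\partial^2F}{\partial D_{ab}\,\partial D_{ce}}=-\frac14\int dy\,e^y\Big\langle\partial_{z_a}\partial_{z_b}\partial_{z_c}\partial_{z_e}\prod_n b(y+z_n+Q_{nn}/2)\Big\rangle .
\tag{B3}
$$

At the RS point $\nu\bar D$, we may choose $Q_{ab}=t\,\delta_{ab}$. The average then factorizes into derivatives of $q_0$, which gives Eq. (28).

For two molecules with relative rotation $O$, the argument of $F_d$ is

$$
D_{ab}+D'_{ab}-2d\,(\mathbf u_a-\mathbf u_b)\cdot O(\mathbf u'_a-\mathbf u'_b).
$$

Place both molecules in a fixed $(m-1)$-dimensional subspace, with coordinates that depend smoothly on $D$ and $D'$. The last term is then linear in an $(m-1)\times(m-1)$ block of $O$, with smooth coefficients of order one.

This block is symmetrically distributed, and its entries have variance $1/d$. It exceeds a fixed small size only with probability $e^{-cd}$. Discarding that event and expanding in the block gives $K_d(D,D')=F(D+D')+O(1/d)$, together with its derivatives.

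## Appendix C: Derivation of $\mathcal E_1$ and Equations (15) and (16)

**The Gaussian correction.** In the variable $y$, the radial heat equation for $q$ is exactly

$$
\partial_tq=\tfrac12e^{-2y/d}\{q''+(1-2/d)q'\}.
$$

With $\mathcal L=\frac12(\partial_y^2+\partial_y)$, its first two orders are

$$
\partial_tq_0=\mathcal Lq_0,\qquad (\partial_t-\mathcal L)q_1=-2y\,\partial_tq_0-q_0' .
$$

The initial condition is $q_1=0$. Substitution verifies the solution

$$
q_1=-\{2ty+t^2(\partial_y+\tfrac12)\}\,\partial_tq_0-t\,q_0' .
\tag{C1}
$$

Convolution preserves $\int d\mathbf r\,(q-1)$, so $\int dy\,e^yq_1=0$. Hence

$$
\mathcal E_0=-\int dy\,e^yq_0\ln q_0,\qquad \mathcal E_1=-\int dy\,e^yq_1\ln q_0 .
\tag{C2}
$$

**Equation (15).** The equation for $q_0$ and integration by parts give

$$
\partial_t\mathcal E_0=\tfrac12\int dy\,e^yq_0\,\ell'^2,\qquad
\partial_t^2\mathcal E_0=-\tfrac12\int dy\,e^yq_0\,\ell''^2 .
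$$

At leading order, it follows that $\partial_t^2W=d(1-\nu\mu_R)/2t^2$. Thus $\mu_R\le1/\nu$ at a minimum, with equality at the turning point. This second derivative also gives the denominator in Eq. (18).

The stationary condition reads $[\ell'^2]_1=t/\nu$. A convolution of a nonnegative function with a Gaussian of variance $t$ satisfies $\ell''\ge-1/t$, because $\ell''+1/t$ is a variance divided by $t^2$. Therefore,

$$
\mu_A\le\frac{\mu_R}2+\frac{[\ell'^2]_1}{2t}\le\frac1\nu .
$$

**Equation (16).** Correlations between different molecules have their weight at $r\simeq1$, so their Fourier transforms are exponentially small for $k\propto d$. On this scale, $f(k)=\langle e^{i\mathbf k\cdot(\mathbf u_1-\mathbf u_2)}\rangle$. Averaging over directions gives

$$
f(k)=\sum_{n\ge0}\frac{(-x)^n}{n!}\,\frac{\langle(D_{12}/\Delta)^n\rangle}{\prod_{j=0}^{n-1}(1+2j/d)} .
$$

The last ratio equals $1+n(n-1)(\chi_*-2)/2d+O(d^{-2})$. Summing the series gives Eq. (16).

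## Appendix D: Hard-Sphere Coefficients

Set $\sigma=\sqrt t$, so that a dot means $\sigma\partial_\sigma$. For hard spheres, $q_0=\Phi(z)$, where $z=y/\sigma+\sigma/2$ and $\Phi$ is the normal distribution function. Define

$$
\lambda(z)=\frac{\Phi'(z)}{\Phi(z)},\qquad \Lambda_n(\sigma)=\int dz\,\Phi'(z-\sigma)\,\lambda(z)^n .
$$

The relation $\lambda'=-\lambda(z+\lambda)$ and Gaussian integration by parts give

$$
\Lambda_n'=-\frac n{n+1}(\sigma\Lambda_n+\Lambda_{n+1}).
\tag{D1}
$$

Equation (C1) becomes $q_1=\frac\sigma4\{(\sigma-z)(\sigma-2z)-2\}\Phi'(z)$. Since $e^yq_0\,dy=\sigma\,\Phi'(z-\sigma)\,dz/\lambda$, we obtain

$$
\dot{\mathcal E}_0=\sigma\Lambda_1,\qquad
\mathcal E_1=-\frac{\sigma^2}4(\sigma\Lambda_1+2\Lambda_1')=\frac{\sigma^2}4\Lambda_2 .
\tag{D2}
$$

With $c=\hat\varphi\sigma/\nu^2$, Eq. (9) reduces to

$$
\mu_R=\frac c2(\Lambda_1-\sigma\Lambda_1'),\qquad
\mu_A=\frac{\mu_R}2-\frac c4\Lambda_2',\qquad
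\kappa=\mu_R+c\Big(\Lambda_2'+\frac{\Lambda_3}2\Big).
\tag{D3}
$$

For $\mu_R$, we integrated the total derivative $(e^{\sigma z}\Phi\lambda\lambda')'$ and used $\lambda\lambda''=\lambda'^2-\lambda^2-\lambda^2\lambda'$.

**At the transition.** The $d=\infty$ transition lies at $\sigma^2=1.15336$ [7,8]. We evaluated the integrals by hand with the trapezoidal rule at unit spacing, which converges rapidly for these analytic integrands.

| $z$ | $\lambda(z)$ | $\Phi'(z-\sigma)$ |
|---|---|---|
| $-5$ | 5.18650 | $3.9\times10^{-9}$ |
| $-4$ | 4.22561 | $1.024\times10^{-6}$ |
| $-3$ | 3.28310 | $9.929\times10^{-5}$ |
| $-2$ | 2.37322 | 0.0035404 |
| $-1$ | 1.52514 | 0.046442 |
| $0$ | 0.79788 | 0.224110 |
| $1$ | 0.28760 | 0.397854 |
| $2$ | 0.05525 | 0.259831 |
| $3$ | 0.00444 | 0.062426 |

The sums are

$$
(\Lambda_1,\dots,\Lambda_5)=(0.38743,\ 0.30543,\ 0.3390,\ 0.4690,\ 0.762).
$$

As a check on the quadrature, they reproduce $\hat\varphi_d=2/(\sigma\Lambda_1)=4.807$. They also satisfy the turning-point condition $(2-\sigma^2)\Lambda_1=\sigma\Lambda_2$ to five digits. Equations (D1), (D3) and (14) then give the following values for $\nu=2$.

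| $X$ | Value | $\dot X$ | $\ddot X$ |
|---|---|---|---|
| $\mu_R$ | $1/2$ | 0.3345 | $-0.142$ |
| $\mu_A$ | 0.3935 | 0.1266 | $-0.309$ |
| $\kappa$ | 0.1449 | 0.2828 | 0.479 |
| $\Xi_*$ | 0.0774 | 0.1958 | 0.551 |

From Eq. (D2),

$$
\dot{\mathcal E}_1/\dot{\mathcal E}_0=0.0924,\qquad
\ddot{\mathcal E}_1/\dot{\mathcal E}_0=-0.383,\qquad
\dddot{\mathcal E}_0/\dot{\mathcal E}_0=-1.338 .
$$

Inserting these values into Eq. (19) gives Eq. (20). Equation (12) gives $\chi_*-2=2.81$.

**At high density.** As $\sigma\to0$, the same rule gives $\Lambda_1=0.9032$ and $\Lambda_3=1.9556$. Put $r_0=\Lambda_3/\Lambda_1=2.165$. The stationary condition $c=1/(\nu\Lambda_1)$ yields

$$
(\mu_R,\mu_A,\kappa)=\frac1\nu\Big(\frac12,\ \frac14+\frac{r_0}6,\ \frac12-\frac{r_0}6\Big).
$$

Each of these equals its own dotted derivative in this limit, and $\dot{\mathcal E}_1/\dot{\mathcal E}_0\to0$. The coefficient in Eq. (18) is therefore $2\dot\Xi_*$. It equals $1.126$ for $\nu=1$ and $0.147$ for $\nu=2$.

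## Appendix E: Checks against Exact Results

**Two and three replicas.** Take the hard-sphere RLG at high density, and let $I_n=\int dz\,\Phi^m\lambda^n$. Integration by parts as in Appendix D gives

$$
\int dz\,\Phi^m\lambda^2\lambda'=-\frac m3I_4,\qquad
\int dz\,\Phi^m\lambda'^2=\frac{I_2}2+\frac{m(m-1)}6I_4 .
$$

The stationary condition is $\hat\varphi\sigma mI_2=1$. Equation (29) then gives

$$
\mu_L=\frac12,\qquad \mu_A=\frac14+\frac{m(3-m)}{12}\,\frac{I_4}{I_2}.
$$

At $m=2$ only the longitudinal mode exists, and at $m=3$ there is no replicon. The predicted ring sums are

$$
L(\tfrac12)=\tfrac12\ln2-\tfrac14\quad(m=2),\qquad
L(\tfrac12)+2L(\tfrac14)=\ln\tfrac{4\sqrt2}3-\tfrac12\quad(m=3).
\tag{E1}
$$

These cases can also be solved in every dimension. At small separations, the extra excluded volume is proportional to the mean width of the convex hull of the replicas. This is proportional to the length for $m=2$ and to the perimeter for $m=3$. Apart from a constant, $\sup s_m=\ln Z_m$, where

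$$
Z_m=\int d\mathbf u_2\cdots d\mathbf u_m\,e^{-A\sum_{a<b}|\mathbf u_a-\mathbf u_b|}.
$$

The Fourier transform of $e^{-Ar}$ is $Z_2\,(1+k^2/A^2)^{-(d+1)/2}$. Integrating its cube gives $Z_3$:

$$
Z_2=\frac{d!\,V_d}{A^d},\qquad
Z_3=\frac{Z_2^3A^d}{(4\pi)^{d/2}}\,\frac{\Gamma(d+\frac32)}{\Gamma(\frac{3d+3}2)} .
$$

The optimized Gaussian value, with the same constant omitted, is

$$
\frac d2\ln m+(m-1)\Big\{\frac d2\ln\frac{4\pi d}{e\,m^2A^2}+\frac14\Big\}+O(1/d).
$$

Subtracting it from $\ln Z_m$ and applying Stirling's formula reproduces both values in Eq. (E1).

**The continuation to $m=1$.** For an RS matrix $M$ with entries $M_2,M_1,M_0$, Eq. (27) gives

$$
\mu_R=M_2-2M_1+M_0,\qquad \mu_A=M_2-3M_1+2M_0,\qquad \kappa=2M_1-\tfrac32M_0 .
$$

Equation (14) then becomes

$$
\Xi_*=\frac14\Big\{\ln(1-\mu_R)-2\ln(1-\mu_A)+\frac{4M_1-3M_0}{1-\mu_R}-M_2\Big\}.
$$

This is the expression that El Alaoui, Krzakala and Jordan established, without analytic continuation, for the finite-size correction in the spiked Wigner model [20].
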